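\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\CC{{\mathbb C}}
\newcommand\NN{{\mathbb N}}
\newcommand\SU{{\mathrm{SU}}}
\newcommand\U{{\mathrm{U}}}
\newcommand\cE{{\mathcal E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[The matrix valued polynomials of Pacharoni and Rom\'an]
{\sc A short construction of the matrix valued orthogonal polynomials
of Pacharoni and Rom\'an}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pacharoni and Rom\'an that
describes a sequence of orthogonal polynomials $\{P_w\}$ for a matrix
weight $W$ coming from the complex projective space. One Gram--Schmidt
process produces the columns of all the $P_w^*$ and diagonalizes two
second order operators $D$ and $E$, whether or not their eigenvalues
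are repeated. The symmetry of both operators follows from two first
order integration by parts formulas. We also obtain a finite double sum
for the polynomials, valid for all admissible parameters.
\end{abstract}

\maketitle

\section{Introduction}

Jacobi polynomials describe the zonal spherical functions on compact
symmetric spaces of rank one. Spherical functions of higher $K$-type
lead in a similar way to matrix valued orthogonal polynomials that
satisfy differential equations. This was worked out for
$\SU(3)/\U(2)$ starting with \cite{GPT}. From $\SU(n+1)/\U(n)$,
Pacharoni and Tirao \cite{PT1} obtained the following family of
examples of arbitrary size.

Throughout the paper $\alpha,\beta>-1$, $0<k<\beta+1$ and $\ell\in\NN$.
We abbreviate
$$b=\beta-k+1,\qquad c=\ell+k,\qquad a_i=(\ell-i)(b+i),\qquad
\partial=\tfrac{d}{du},$$
so that $b>0$, $c>\ell$ and $b+c=\beta+\ell+1$. Let $e_0,\dots,e_\ell$
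be the standard basis of $\CC^{\ell+1}$, let $E_{ij}$ be the matrix
units, and put
$$J=\sum_{i=0}^\ell iE_{ii},\quad A=\sum_{i=0}^\ell a_iE_{ii},\quad
N=\sum_{i=1}^\ell iE_{i,i-1},\quad S=\sum_{i=0}^{\ell-1}E_{i,i+1}.$$
The weight $W$ on $(0,1)$ has entries
$$W_{ij}=\sum_{r=0}^\ell\tbinom ri\tbinom rj u^{i+j}\rho_r,\qquad
\rho_r=\tbinom{c-r-1}{\ell-r}\tbinom{b+r-1}{r}
u^\beta(1-u)^{\alpha+\ell-r}>0.$$
To a vector valued polynomial $F=\sum_i\phi_ie_i$ we attach the scalar
polynomials $\widehat F_r=\sum_i\binom ri u^i\phi_i$, $0\le r\le\ell$.
They determine $F$, by triangularity. Hence
\begin{equation}\label{inner}
\langle F,G\rangle=\int_0^1G^*WF\,du
=\sum_{r=0}^\ell\int_0^1\rho_r\,\widehat F_r\,\overline{\widehat G_r}\,du
\end{equation}
is an inner product on $\CC^{\ell+1}[u]$. An operator $X$ is
\emph{symmetric} with respect to $W$ if
$\langle XF,G\rangle=\langle F,XG\rangle$ for all $F,G$. For matrix
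polynomials we write $(P,Q)=\int_0^1PWQ^*du$. We call $\{P_w\}_{w\ge0}$
an \emph{orthogonal sequence} if $P_w$ has degree $w$ and invertible
leading coefficient, and $(P_w,P_{w'})=0$ for $w\ne w'$.

\begin{thm}[Pacharoni--Tirao]\label{Dsym}
The operator
$$D=u(1-u)\partial^2+(C-uU)\partial-V,$$
where
$$C=\beta+1+2J+N,\quad U=\alpha+b+c+1+J,\quad V=J(\alpha+b+J)-AS,$$
is symmetric with respect to $W$.
\end{thm}

The main theorem of Pacharoni and Rom\'an \cite[Theorem 2.4]{PR} gives
an orthogonal sequence $\{P_w\}$ such that the $j$-th column of $P_w^*$
is an eigenfunction of $D$ with eigenvalue
$$\lambda_j(w)=-w(w+\alpha+b+c+j)-j(\alpha+b+j).$$
The columns are expressed through Tirao's matrix hypergeometric
function \cite{T}. The same paper finds a second symmetric operator
$E$, shows that it has the same eigenfunctions, and determines the
algebra generated by $D$ and $E$. Our purpose is to prove all these
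results, and Theorem \ref{Dsym} as well, using only linear algebra and
integration by parts.

In \cite{PR} the equation $DF=\lambda F$ is solved first and
orthogonality is obtained afterwards. The difficulty is that
eigenvalues can be repeated: for instance $\lambda_0(1)=\lambda_2(0)$
if $\alpha=0$ and $\beta=k=\ell=2$. One must then analyze the
coincidences, and run a double induction through products of singular
matrices to find enough polynomial solutions. The treatment of $\ell=2$
in \cite[\S3.1]{GI} diagonalizes the eigenvalue matrices of the monic
polynomials; it assumes generic parameters and refers to \cite{PR} for
the others. In Section \ref{secOP} we orthogonalize first. Then no
matrix has to be diagonalized, and repeated eigenvalues need no separate
argument.

The symmetry of $E$ is proved in \cite{PR} by checking three matrix
differential equations, entry by entry, on sums of products of four
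binomial coefficients. In Section \ref{secsym} we replace this
verification by the identities
$$D=L\partial+BS,\qquad E=(\alpha-\ell)D+3BT,$$
where $L,B,T$ have order one. They express $-\langle DF,F\rangle$ and
$-\langle BTF,F\rangle$ as sums of squares. Section \ref{secalg}
completes the proof of the results of \cite{PR} listed above. Section
\ref{secformula} is a supplement, not needed for them, with a closed
formula for the polynomials.

Several of the ideas we use are well known. Koornwinder \cite{K}
obtained eigenfunctions of triangular symmetric operators in two
variables by orthogonalizing ordered monomials, and he built a second
operator from a lowering operator and its adjoint. Lemma \ref{GS} is his
argument. It is also a column by column version of the fact, credited to
Tirao in \cite[\S4]{PR}, that an orthogonal sequence consists of
eigenfunctions with matrix eigenvalues; see \cite[Proposition 2.10]{GT}.
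Products of lowering and raising operators for other matrix weights
appear in \cite{KRR,vPR}. The substitution $F\mapsto\widehat F$ and the
tridiagonal form \eqref{Dhat} of $D$ come from the spherical functions
\cite{PT1,PT2,GI}, and van Pruijssen and Rom\'an \cite{vPR} point out
that symmetry is easier to check in such coordinates. We do not know of
an earlier appearance of the two identities above or of Theorem
\ref{closed}.

\section{Orthogonal polynomials for the pair $\{W,D\}$}\label{secOP}

In this section we prove the main theorem. We use Theorem \ref{Dsym},
whose proof in Section \ref{secsym} is independent of what follows.

Let $\cE_w^j$ be the span of the monomials that precede $u^we_j$ in the
list
$$e_0,\dots,e_\ell,\quad ue_0,\dots,ue_\ell,\quad u^2e_0,\dots$$
Define $P_w^j$ as the unique element of $u^we_j+\cE_w^j$ orthogonal to
$\cE_w^j$. The $P_n^i$ with $n\le w$ form an orthogonal basis of the
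polynomials of degree at most $w$.

\begin{lem}\label{GS}
If $X$ is symmetric and $X(u^we_j)\in\nu_j(w)u^we_j+\cE_w^j$ for all
$w,j$, with scalars $\nu_j(w)$, then $XP_w^j=\nu_j(w)P_w^j$.
\end{lem}

\begin{proof}
The operator $X$ preserves $\cE_w^j$, and by symmetry also its
orthogonal complement. Thus $XP_w^j-\nu_j(w)P_w^j$ lies in both spaces,
and it is zero.
\end{proof}

Put
$$M_n=n(U+n-1)+V=-\sum_{i=0}^\ell\lambda_i(n)E_{ii}-AS.$$
The matrices $C+n$, $n\ge0$, are triangular with positive diagonal, so
we may define the series of \cite{T} by $[C;U;V+\lambda]_0=I$ and
\begin{gather*}
[C;U;V+\lambda]_{n+1}=(C+n)^{-1}(M_n+\lambda)[C;U;V+\lambda]_n,\\
{}_2H_1\!\left(\begin{smallmatrix}U\,;\,V+\lambda\\ C\end{smallmatrix};u\right)
=\sum_{n\ge0}\frac{u^n}{n!}[C;U;V+\lambda]_n .
\end{gather*}
Let $V_w(\lambda)$ be the space of polynomial solutions of
$DF=\lambda F$ of degree at most $w$, with $V_{-1}(\lambda)=0$. As usual
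$(z)_n=z(z+1)\cdots(z+n-1)$.

\begin{thm}\label{main}
Let $P_w^*$ be the matrix with columns $P_w^0,\dots,P_w^\ell$.
\begin{enumerate}
\item[i)] $\{P_w\}$ is an orthogonal sequence, $(P_w,P_w)$ is diagonal,
and
$$DP_w^*=P_w^*\sum_{j=0}^\ell\lambda_j(w)E_{jj}.$$
\item[ii)] For $\lambda=\lambda_j(w)$ we have
$P_w^j={}_2H_1\!\left(\begin{smallmatrix}U\,;\,V+\lambda\\
C\end{smallmatrix};u\right)F_0$ with $F_0\in\CC^{\ell+1}$, and the
leading coefficient of $P_w^j$ is
\begin{equation}\label{lead}
\frac1{w!}[C;U;V+\lambda]_wF_0=\sum_{i=0}^j
\binom{\ell-i}{\ell-j}\frac{(-1)^{j-i}(b+i)_{j-i}}{(\alpha+b+w+i+j)_{j-i}}\,e_i .
\end{equation}
If $\lambda\ne\lambda_i(n)$ for all $i$ and all $n<w$, this equation
determines $F_0$.
\item[iii)] For every $\lambda$,
$$\dim V_w(\lambda)=\#\{n\le w:\lambda=\lambda_i(n)\text{ for some }i\}.$$
If $\lambda=\lambda_j(w)$, repeated or not, then $P_w^j$ spans the
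orthogonal complement of $V_{w-1}(\lambda)$ in $V_w(\lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
i) By construction the leading coefficient of $P_w^*$ is unitriangular
and all the columns are mutually orthogonal. For $v\in\CC^{\ell+1}$,
\begin{equation}\label{Dmon}
D(u^nv)=-u^nM_nv+nu^{n-1}(C+n-1)v .
\end{equation}
Since $-M_n$ is upper triangular with diagonal entries $\lambda_i(n)$,
Lemma \ref{GS} gives $DP_w^j=\lambda_j(w)P_w^j$.

ii) Write $P_w^j=\sum_nF_nu^n/n!$. By i) and \eqref{Dmon} we have
$(C+n)F_{n+1}=(M_n+\lambda)F_n$, that is, $F_n=[C;U;V+\lambda]_nF_0$.
The leading coefficient $x=F_w/w!$ has $x_j=1$ and $x_i=0$ for $i>j$.
It satisfies $(M_w+\lambda)x=0$, which says that
$(\lambda_i(w)-\lambda_j(w))x_i=-a_ix_{i+1}$ for $i<j$. Now
\eqref{lead} follows from
\begin{equation}\label{gap}
\lambda_i(w)-\lambda_j(w)=(j-i)(\alpha+b+w+i+j)>0\qquad(i<j).
\end{equation}
Under the last hypothesis in ii), each $M_n+\lambda$ with $n<w$ is
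invertible, and so is $[C;U;V+\lambda]_w$.

iii) By i), the $P_n^i$ with $n\le w$ and $\lambda_i(n)=\lambda$ form an
orthogonal basis of $V_w(\lambda)$. By \eqref{gap} there is at most one
of them for each $n$.
\end{proof}

\begin{remark*}
In \cite[\S2.2]{PR} the columns are defined by \eqref{lead}, without the
factor $1/w!$, when the eigenvalue is not repeated, and by the
orthogonality condition in iii) when it is. So they are the $P_w^j$, up
to nonzero scalars. Part iii) also contains \cite[Proposition 2.3]{PR}.
\end{remark*}

\section{The symmetry of the operators $D$ and $E$}\label{secsym}

We now prove Theorem \ref{Dsym} together with the following result,
which is \cite[Theorem 3.1]{PR}.

\begin{thm}\label{Esym}
The operator
$$E=(1-u)(Q_0+uQ_1)\partial^2+(R_0+uR_1)\partial-(\alpha+2\ell+3k)V,$$
where
\begin{align*}
Q_0&=3N,\qquad Q_1=\alpha-\ell+3J,\qquad R_1=3AS-Q_1U,\\
R_0&=(\alpha+2\ell)(\beta+1+2J)-3k(\ell-J)-3J(b-1+J)\\
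&\qquad-(3J+3b+\ell+2\alpha)N,
\end{align*}
is symmetric with respect to $W$.
\end{thm}

\subsection{Reduction to first order operators}
Define
\begin{align*}
L&=u(1-u)\partial+\beta+1+J+N-(\alpha+b+c+1)u,\\
B&=(1-u)N\partial+A-(\alpha+b+J)N,\\
T&=\partial+S(u\partial+c).
\end{align*}

\begin{lem}\label{factor}
We have $D=L\partial+BS$ and $E=(\alpha-\ell)D+3BT$.
\end{lem}

\begin{proof}
From $NS=J$ we get $BS=(1-u)J\partial-V$, which gives the first
identity. Using also $V+(c+1)J=JU-AS$, it gives
$$BT=(1-u)(N+uJ)\partial^2+\bigl(K+u(AS-JU)\bigr)\partial-cV,$$
with $K=A+(c+1)J-(\alpha+b+J)N$. All the coefficients in the second
identity can now be read off, except for $R_0=(\alpha-\ell)C+3K$. Here
the terms containing $N$ visibly agree, and since $\beta+1=b+k$ the
diagonal terms agree by the identity
\[
\ell(b+k+2i)-k(\ell-i)-i(b-1+i)=(\ell-i)(b+i)+(\ell+k+1)i.\qedhere
\]
\end{proof}

\subsection{Integration by parts}
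Put $\sigma_r=u(1-u)\rho_r$, which vanishes at $u=0$ and $u=1$, and
$\tau_r=\beta+1-(\alpha+b+c+1-r)u$. With $\rho_{-1}=0$, the definition
of $\rho_r$ gives
\begin{equation}\label{pearson}
\sigma_r'=\tau_r\rho_r,\qquad a_{r-1}\rho_{r-1}=r(c-r)(1-u)\rho_r .
\end{equation}

We write $f_r=\widehat F_r$, $g_r=\widehat G_r$ and
$\delta f_r=(f_r-f_{r-1})/u$, with $f_{-1}=g_{-1}=0$. If $F=\phi e_i$
then $f_r=\binom riu^i\phi$, and
$(i+1)\binom r{i+1}=(r-i)\binom ri=r\binom{r-1}i$ shows that
\begin{equation}\label{single}
\widehat{F'}_r=f_r'-\tfrac iuf_r,\qquad
\widehat{NF}_r=u(r-i)f_r=urf_{r-1}.
\end{equation}
Consequently, for every $F$ (and $r\ge1$ in the last two formulas),
\begin{equation}\label{dict}
\widehat{F'}_r=f_r'-r\,\delta f_r,\qquad
\widehat{SF}_{r-1}=\delta f_r,\qquad
\widehat{TF}_{r-1}=f_r'+(c-r)\delta f_r .
\end{equation}
Indeed, the first formula comes from \eqref{single} and the second is
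Pascal's rule. The second, applied to $F'$ and to $F$, gives
$\widehat{TF}_{r-1}=\widehat{F'}_r+c\,\delta f_r$, which is the third.

\begin{lem}\label{parts}
For all vector valued polynomials $F$ and $G$,
\begin{align*}
\langle LF,G\rangle&=-\sum_{r=0}^\ell\int_0^1\sigma_rf_r\,\overline{g_r'}\,du,\\
\langle BF,G\rangle&=-\sum_{r=1}^\ell\int_0^1r\sigma_rf_{r-1}\,
\overline{\bigl(g_r'+(c-r)\delta g_r\bigr)}\,du .
\end{align*}
\end{lem}

\begin{proof}
By linearity we may take $F=\phi e_i$. Then \eqref{single} gives
\begin{align*}
\widehat{LF}_r&=u(1-u)f_r'+\tau_rf_r,\\
\widehat{BF}_r&=a_if_r+ru(1-u)f_{r-1}'-r\bigl(i+(\alpha+b+1)u\bigr)f_{r-1}.
\end{align*}
Since $a_i-a_r=(r-i)(b-\ell+r+i)$ and $(r-i)f_r=rf_{r-1}$, the index $i$
cancels from the second line:
$$\widehat{BF}_r=a_rf_r+ru(1-u)f_{r-1}'
+r\bigl(b-\ell+r-(\alpha+b+1)u\bigr)f_{r-1}.$$
The last parenthesis equals $\tau_r-(c-r)(1-u)$. Therefore, by
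\eqref{pearson},
\begin{equation}\label{div}
\begin{split}
\rho_r\widehat{LF}_r&=(\sigma_rf_r)',\\
\rho_r\widehat{BF}_r&=(r\sigma_rf_{r-1})'+a_r\rho_rf_r-a_{r-1}\rho_{r-1}f_{r-1}.
\end{split}
\end{equation}
Insert this in \eqref{inner} and integrate the derivatives by parts;
there are no boundary terms. Since $a_\ell=0$, the remaining terms
contribute to the integrand
\[
-\sum_{r=1}^\ell a_{r-1}\rho_{r-1}f_{r-1}\overline{(g_r-g_{r-1})}
=-\sum_{r=1}^\ell r(c-r)\sigma_rf_{r-1}\overline{\delta g_r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{Dsym} and \ref{Esym}]
We have $DF=L(F')+B(SF)$. By Lemma \ref{parts} and \eqref{dict},
\begin{align*}
\langle DF,G\rangle&=-\sum_{r=0}^\ell\int_0^1\sigma_r
\bigl(f_r'\,\overline{g_r'}+r(c-r)\,\delta f_r\,\overline{\delta g_r}\bigr)du,\\
\langle BTF,G\rangle&=-\sum_{r=1}^\ell\int_0^1r\sigma_r
\bigl(f_r'+(c-r)\delta f_r\bigr)\overline{\bigl(g_r'+(c-r)\delta g_r\bigr)}\,du .
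\end{align*}
Both forms are Hermitian. Hence $D$, $BT$ and $E=(\alpha-\ell)D+3BT$ are
symmetric.
\end{proof}

\section{The algebra generated by $D$ and $E$}\label{secalg}

This section contains Theorems 5.1--5.3 of \cite{PR}. Note that a
differential operator is determined by its action on polynomials,
because these have arbitrary finite jets at any point.

\begin{thm}\label{Eeig}
We have $EP_w^j=\mu_j(w)P_w^j$, where
$$\mu_j(w)=-w(w+\alpha+b+c+j)(\alpha-\ell+3j)-j(\alpha+b+j)(\alpha+2\ell+3k).$$
In particular $D$ and $E$ commute.
\end{thm}

\begin{proof}
Up to terms of lower degree, $E(u^wv)$ equals
$$u^w\bigl(-wQ_1(U+w-1)+3wAS-(\alpha+2\ell+3k)V\bigr)v .$$
This matrix is upper triangular with diagonal entries $\mu_j(w)$, so
Lemma \ref{GS} applies. Thus $D$ and $E$ are diagonal in the same basis.
\end{proof}

The next argument is the one in \cite{PR} and \cite[\S3.2]{GI}; we
include it for completeness.

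\begin{thm}
The algebra generated by $D$ and $E$ is isomorphic to
$\CC[x,y]/\langle p_0p_1\cdots p_\ell\rangle$, where
$$p_j(x,y)=y-(\alpha-\ell+3j)x+3j(c-j)(\alpha+b+j).$$
\end{thm}

\begin{proof}
By Theorems \ref{main} and \ref{Eeig}, $p(D,E)=0$ exactly when $p$
vanishes at all the points $(\lambda_j(w),\mu_j(w))$. For fixed $j$
these are infinitely many points of the line $p_j=0$, so the condition
is that every $p_j$ divides $p$. The lines have different slopes, so
this means that $p_0\cdots p_\ell$ divides $p$.
\end{proof}

\section{A closed formula for the polynomials}\label{secformula}

The description in Theorem \ref{main} requires the inverse of a matrix
product, or an orthogonalization when $\lambda$ is repeated. The
following formula requires neither. It gives $\widehat F$, from which
the components of $F$ are recovered as
$\phi_i=u^{-i}\sum_r(-1)^{i-r}\binom ir\widehat F_r$.

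\begin{thm}\label{closed}
Fix $w$ and $j$, let $h=\alpha+b+w+j$, and put
$$\xi_i=\frac{(-j)_i(-c-w)_i(h)_i}{i!\,(1-c)_i(-\ell)_i(b)_i},\qquad
\eta_n=\frac{(-w)_n(c-j)_n(h+c)_n}{n!\,(c+1)_n(k)_n(b+c)_n}$$
for $0\le i\le j$ and $0\le n\le w$. Then
$\gamma=(-1)^jj!\,(c-j)_{w+1}\xi_j\eta_w$ is nonzero, and
$F=\gamma P_w^j$ satisfies
\begin{equation}\label{sum}
\widehat F_r=\sum_{i=0}^j\sum_{n=0}^w(c+n-i)\,\xi_i\eta_n\,(-r)_i(c-r)_n\,u^{i+n}.
\end{equation}
\end{thm}

\begin{proof}
The denominators and $\gamma$ are nonzero because $c>\ell\ge j$,
$b,k>0$ and $h>j-1$. Let $\chi_{n,i}=(-r)_i(c-r)_nu^{n+i}$. As a
polynomial in $r$, the product $(-r)_i(c-r)_n$ is a combination of the
$\binom rs$ with $i\le s\le n+i$, and the coefficient of $\binom ri$ is
$(-1)^ii!(c-i)_n$. Moreover $\binom rsu^{n+i}$ corresponds to
$u^{n+i-s}e_s$, or to $0$ if $s>\ell$. So \eqref{sum} defines a
polynomial $F\in\gamma u^we_j+\cE_w^j$. We first show that
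$DF=\lambda_j(w)F$.

By Lemma \ref{factor}, \eqref{dict} and \eqref{div}, $D$ acts on
$f=\widehat F$ as
\begin{equation}\label{Dhat}
(\widehat Df)_r=u(1-u)f_r''+\tau_rf_r'+a_r\delta f_{r+1}-r(c-r)(1-u)\delta f_r .
\end{equation}
Regard $r$ as an indeterminate and set $m=n+i$, $y=c+n$, $t=r+1$. Note
that $y>i$. For $f=\chi_{n,i}$ we have
$$f_r-f_{r-1}=\frac{iy-mr}{r(c-r)}f_r,\qquad
f_{r+1}-f_r=\frac{iy-mt}{(t-i)(y-t)}f_r .$$
Since $\lambda_i(n)=iy-m(m+\alpha+b+c)$, it follows that
$\widehat Df=(\lambda_i(n)+R/u)f$, where
$$R=m(m+\beta-1)+(iy-mt)\left(\frac{(t-\ell-1)(t+b-1)}{(t-i)(t-y)}-1\right).$$
The large parenthesis is $(m+\beta-1)/t+O(t^{-2})$. Hence $R$ vanishes
at $t=\infty$ and is the sum of its polar parts:
$$R=\frac1{y-i}\left(\frac{q(y)}{y-t}-\frac{q(i)}{i-t}\right),\qquad
q(z)=z(z-c)(z-\ell-1)(z+b-1).$$
This proves the polynomial identity
$$\widehat D\chi_{n,i}=\lambda_i(n)\chi_{n,i}
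+\frac{q(c+n)\chi_{n-1,i}-q(i)\chi_{n,i-1}}{c+n-i},$$
in which terms with a negative index are absent, as $q(0)=q(c)=0$.

Let $p(z)=(z-j)(z-c-w)(z+h)$. Then $\xi_{i+1}q(i+1)=\xi_ip(i)$ for
$i<j$, $\eta_{n+1}q(c+n+1)=\eta_np(c+n)$ for $n<w$, and
$p(j)=p(c+w)=0$. Therefore $\widehat D\widehat F$ is obtained by
multiplying the $(n,i)$ term of \eqref{sum} by
$$\lambda_i(n)+\frac{p(y)-p(i)}{y-i}.$$
This number does not depend on $(n,i)$, because
$p(z)=z^3+(\alpha+b-c)z^2+\cdots$ and
$$\lambda_i(n)=c(\alpha+b)-(y^2+iy+i^2)-(\alpha+b-c)(y+i).$$
Its value at $(w,j)$ is $\lambda_j(w)$. Thus $DF=\lambda_j(w)F$.

Now $F-\gamma P_w^j$ lies in $\cE_w^j$ and is annihilated by
$D-\lambda_j(w)$. So it is zero unless $\lambda_j(w)=\lambda_i(n)$ for
some monomial $u^ne_i\in\cE_w^j$. For fixed $\ell,w,j$ this excludes
only finitely many planes in the space of parameters $(\alpha,b,k)$,
since the linear part $-(n+i)(\alpha+b)-nk$ of $\lambda_i(n)$ determines
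$(n,i)$. The coefficients of $F$ are continuous in the parameters. So
are those of $\gamma P_w^j$, because the moments of $W$ are. Hence
$F=\gamma P_w^j$ in all cases.
\end{proof}

\end{document}
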